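\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\newcommand{\md}{\mathrm{mod}\,}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ab}{\overline A}
\newcommand{\wt}{\widetilde}

\title[Stable equivalences and socle deformations]{The Auslander--Reiten conjecture for algebras with radical fourth power zero}
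\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stably equivalent algebras are conjectured to have equally many non-projective simple modules. We prove this when one of the two algebras has radical fourth power zero. The main step is that socle deformations do not change simple-minded systems.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of arbitrary characteristic. Algebras and their left modules are finite dimensional over $k$, unless another base is named. We write $\ell(A)$ for the number of simple $A$-modules up to isomorphism, and $\stmod A$ for the quotient of $\md A$ by the maps factoring through projective modules. A \emph{stable equivalence} is a $k$-linear equivalence between two such quotients. It need not come from a bimodule, and it need not respect triangles.

\begin{Conj}[Auslander--Reiten, see \cite{ARS}]\label{conj}
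Stably equivalent algebras have the same number of non-projective simple modules up to isomorphism.
\end{Conj}

This is a different statement from the conjecture on self-orthogonal modules which bears the same name. It is known for algebras with radical square zero (see \cite{ARS}), for representation-finite algebras \cite{MV85}, for special biserial algebras \cite{AZ} and for quadratic monomial algebras \cite{CX}. For stable equivalences of Morita type in the sense of Brou\'e \cite{Br}, it is equivalent to the invariance of $\dim \HH_0$ \cite{LZZ}. Its general form is a problem on self-injective algebras, by the following result.

\begin{Thm}[{Mart\'inez-Villa, \cite[Theorem 2.10]{MV80}, \cite[Theorem 2.6]{MV90}}]\label{MV}
Given an algebra $\Lambda$, separate its nodes, remove the simple blocks, and let $A_\Lambda$ be the endomorphism algebra of the sum of those indecomposable projectives which stay projective under all powers of the Nakayama functor. Then $A_\Lambda$ is self-injective. If $\Lambda$ and $\Gamma$ are stably equivalent, so are $A_\Lambda$ and $A_\Gamma$, and Conjecture \ref{conj} for the latter pair implies it for the former.
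\end{Thm}

None of these operations increases the Loewy length. Simple blocks play no role in what follows, and \emph{self-injective algebras over $k$ are assumed to have none}. For self-injective algebras the images of the simple modules are described by the next notion.

\begin{Def}[\cite{KL,Du}]
Let $A$ be self-injective. A set $\cS=\{X_1,\dots,X_r\}$ of indecomposable non-projective modules is \emph{orthogonal} if $\dim\sHom_A(X_i,X_j)=\delta_{ij}$. It is a \emph{simple-minded system} if moreover its extension closure $\cF(\cS)$ in the triangulated category $\stmod A$ is all of $\stmod A$.
\end{Def}

Every stable equivalence sends simple-minded systems to simple-minded systems \cite[Theorem 3.2]{KL}. To prove the conjecture for $A$, it therefore suffices to show that each simple-minded system over $A$ has $\ell(A)$ elements. We do this by changing the multiplication of $A$.

\begin{Def}
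Let $A$ be basic and self-injective, and put $\Ab=A/\soc A$. A \emph{socle deformation} of $A$ is a self-injective algebra with underlying space $A$ and product $xy+\rho(\bar x,\bar y)$, where $\rho:\Ab\otimes\Ab\to\soc A$ is a Hochschild $2$-cocycle.
\end{Def}

Over $A$, and over each socle deformation of $A$, the modules without projective summands are the $\Ab$-modules. The stable morphisms between them do depend on $\rho$.

By a \emph{positively graded Frobenius algebra} we mean a basic algebra $G=\bigoplus_{i=0}^aG_i$, with $a>0$ and $G_0$ semisimple, which has a linear form $\lambda$ supported on $G_a$ such that $(x,y)\mapsto\lambda(xy)$ is non-degenerate. Its \emph{Beilinson algebra} $b(G)$ consists of the upper triangular $a\times a$ matrices with $(i,j)$-entry in $G_{j-i}$. Put $\cO=k$ in characteristic zero, and let $\cO$ be the ring of Witt vectors of $k$ otherwise. An algebra is \emph{liftable} if it has the form $k\otimes_{\cO}\wt\Lambda$ for an $\cO$-algebra $\wt\Lambda$ which is free of finite rank. In characteristic zero this is no condition.

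\begin{Thm}\label{socle}
Let $A$ be a socle deformation of a basic self-injective algebra $G$.
\begin{enumerate}
\item $A$ and $G$ have the same simple-minded systems.
\item If $G$ is a positively graded Frobenius algebra and $b(G)$ is liftable, then each simple-minded system over $A$ has $\ell(A)$ elements.
\end{enumerate}
\end{Thm}

In the present paper we prove this theorem and deduce the following case of the conjecture.

\begin{Thm}\label{main}
Let $\Lambda$ and $\Gamma$ be stably equivalent algebras, and suppose that $\rad^4\Lambda=0$. Then $\Lambda$ and $\Gamma$ have the same number of non-projective simple modules.
\end{Thm}

Nothing is assumed about $\Gamma$ or about the equivalence. The graded case is only an ingredient: $\Lambda$ may be wild and have no non-trivial $\mathbb Z$-grading (Remark \ref{example}). We do not settle Conjecture \ref{conj} in general, and our method does not cover Loewy length five.

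\section{Simple-minded systems}

In this section we recognise simple-minded systems by the dimensions of stable Hom-spaces, and attach an algebra extension to each of them. A criterion in terms of such dimensions also appears in \cite{Bis}. The construction below is Laudal's hull of noncommutative deformations \cite{La}, written with Hochschild cochains. We include the proofs because we use the construction itself.

Let $A$ be self-injective, let $\cS=\{X_1,\dots,X_r\}$ be orthogonal, and put $X=\bigoplus X_i$. The Hochschild cochains $\mathfrak E^n=\Hom_k(A^{\otimes n},\End_kX)$ form a dg algebra with cohomology $\Ext_A^*(X,X)$. Let $E^0$ be spanned by the idempotents $e_i=\mathrm{id}_{X_i}$. Let $E^1$ be an $E^0$-subbimodule complementary to $d\mathfrak E^0$ in $\mathfrak E^1$, and put $E^n=\mathfrak E^n$ for $n\ge2$. Then $E$ is a dg subalgebra of $\mathfrak E$, and
\begin{equation}\label{HE}
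H^n(E)\cong\sHom_A(X,X[n])\qquad(n\geq0).
\end{equation}

An object of the category $\cB$ is a family $Y=(Y_1,\dots,Y_r)$ of finite dimensional spaces together with an element
\[
\delta\in\bigoplus_{i,j}e_jE^1e_i\otimes\Hom_k(Y_i,Y_j),\qquad d\delta+\delta^2=0,
\]
which is strictly triangular for some flag of $E^0$-submodules of $Y$. Morphisms are families of linear maps commuting with $\delta$. So $\cB$ is the category of nilpotent representations of a finite quiver with relations. Its simple objects $S_1,\dots,S_r$ are one dimensional, and its objects of Loewy length at most $n$ form the module category of an algebra $B_n$. Adding $\delta$ to the action of $A$ on $\bigoplus X_i\otimes Y_i$ gives an $A$-module $FY$. The functor $F:\cB\to\md A$ is exact, and $FS_i=X_i$.

\begin{Lem}\label{hull}
The map $\Hom_\cB(Y,Y')\to\sHom_A(FY,FY')$ is surjective, and $\Ext^1_\cB(Y,Y')\to\Ext^1_A(FY,FY')$ is bijective. The essential image of $F$ in $\stmod A$ is $\cF(\cS)$, and it is closed under direct summands.
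\end{Lem}

\begin{proof}
Twist the differential of $\bigoplus e_jEe_i\otimes\Hom_k(Y_i,Y'_j)$ by $\delta$ and $\delta'$. This gives a subcomplex of the Hochschild complex computing $\Ext^*_A(FY,FY')$. It is exact in $Y$ and in $Y'$, and its cohomology in degrees $0$ and $1$ is $\Hom_\cB(Y,Y')$ and $\Ext^1_\cB(Y,Y')$. The maps from its $n$-th cohomology to $\sHom_A(FY,FY'[n])$ are compatible with long exact sequences. For simple $Y,Y'$ they are bijective by \eqref{HE}. By the five lemma and induction on length, they are always surjective for $n=0$ and bijective for $n\ge1$. The statement on $\Ext^1$ identifies the essential image. It is closed under summands because idempotents lift along surjections of finite dimensional algebras.
\end{proof}

\begin{Prop}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item $\cS$ is a simple-minded system.
\item There is a constant $c$ with $\dim N\le c\,\dim\sHom_A(N,X)$ for every $A$-module $N$ without projective summands.
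\end{enumerate}
If they hold, then $\cB=\md B$ for a self-injective algebra $B$ with $\ell(B)=r$, and $F\cong M\otimes_B-$ for a bimodule $M$ which is projective on both sides. This functor induces an equivalence $\stmod B\to\stmod A$.
\end{Prop}

\begin{proof}
Suppose first that
\begin{equation}\label{omega}
\Omega X_i\in\cF(\cS)\quad\text{for all }i.
\end{equation}
By Lemma \ref{hull}, the triangle $\Omega X_i\to0\to X_i$ comes from an exact sequence in $\cB$ ending with an epimorphism $P_i\to S_i$, where $FP_i$ is projective. The same lemma shows that $P_i$ is projective and injective in $\cB$. Thus $\bigoplus P_i$ is an injective progenerator, and $\cB=\md B$ with $B=B_n$ self-injective for large $n$. No $S_i$ is projective, since $X_i$ is not. The bimodule $M=FB$ is projective over $A$, and it is projective over $B$ because $F$ is exact. As $\sHom_B(Y,Y')=\Ext^1_B(\Omega^{-1}Y,Y')$, the induced functor $\stmod B\to\stmod A$ is fully faithful.

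Assume (1). Then \eqref{omega} holds and $F$ induces an equivalence. A module $N$ as in (2) is a summand of $FY$ and stably isomorphic to it, for some $Y$ without projective summands. The length $m$ of the top of $Y$ equals $\dim\sHom_B(Y,\bigoplus S_i)=\dim\sHom_A(N,X)$. Hence $\dim N\le m\dim M$, which is (2).

Assume (2). Fix $i$, and let $Y_n$ be the projective cover of $S_i$ over $B_n$. Write $FY_n=N_n\oplus(\text{projective})$, where $N_n$ has no projective summands. By Lemma \ref{hull}, $N_n$ is zero or indecomposable, and $\dim\sHom_A(N_n,X)\le1$. So $\dim N_n\le c$.

We claim that $FY_n\to FY_1=X_i$ is stably zero for some $n$. This is clear if some $N_n$ vanishes. If $Y_{n+1}=Y_n$, then $\Ext^1_\cB(Y_n,S_j)=0$ for all $j$. Hence $\sHom_A(\Omega N_n,X)=0$, and $N_n=0$ by (2). In the remaining case each $Y_{n+1}\to Y_n$ has a non-zero semisimple kernel, so no induced map $N_{n+1}\to N_n$ is invertible. The claim then follows from the Harada--Sai lemma \cite[Section VI.1]{ARS}.

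By the claim, $\Omega X_i$ is a summand of $F(\rad Y_n)$, so \eqref{omega} holds. Put $M^\vee=\Hom_B(M,B)$. It is projective over $B$, and also over $A$, since its dual is the injective module $M\otimes_BDB$. Therefore the left adjoint $L=M^\vee\otimes_A-$ of $F$ passes to the stable categories. For every $N$, the cocone $N'$ of the unit $N\to FLN$ satisfies $\sHom_A(N',X)=0$, because $F$ is fully faithful there. By (2), $N'$ is zero in $\stmod A$. So $F$ is dense, and (1) holds.
\end{proof}

\begin{Rem}\label{graded}
If $A$ and the $X_i$ are $\mathbb Z$-graded, choose $E^1$ homogeneous. Then $B$ and $M$ are graded. The unit and the counit are homogeneous, so $F$ also induces an equivalence of the graded stable categories.
\end{Rem}

The next statement is the usual theory of stable equivalences of Morita type \cite{Br,Ri}, phrased for one algebra extension. For an $A$-bimodule $V$ we write $\HH_0(A,V)=V/[A,V]$ and $\HH_0(A)=\HH_0(A,A)$.

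\begin{Prop}\label{extension}
Let $\cS$ be a simple-minded system, and let $C=\End_B(M)=M\otimes_BM^\vee$. Then $A$ is a subalgebra of $C$, and $\ell(C)=r$. There are bimodule decompositions
\[
C=A\oplus V,\qquad C\otimes_AC\cong C\oplus Q,
\]
where $V$ is a projective $A$-bimodule and $Q$, the kernel of the multiplication, is a projective $C$-bimodule. Moreover
\begin{equation}\label{defect}
\begin{aligned}
r-\ell(A)&=\dim\HH_0(A,V)-\dim\HH_0(C,Q)\\
&=\dim\HH_0(C)-\dim\HH_0(A).
\end{aligned}
\end{equation}
If $A$ is connected and symmetric, so is $C$.
\end{Prop}

\begin{proof}
Every simple $A$-module is a quotient of some $FY$, and $FS_i\ne0$. So $M$ is a progenerator on both sides. Thus $C$ is Morita equivalent to $B$, the unit $A\to C$ is injective, and the counit $M^\vee\otimes_AM\to B$ is surjective. The cokernel of the unit and the kernel of the counit are projective on the right. Tensoring either of them with a simple module gives a projective module, since $F$ and $L$ are inverse stable equivalences. Hence their first Tor-groups against all simple bimodules vanish, and they are projective, so also injective, bimodules. This gives both decompositions, and shows that the equivalence is of Morita type. The last assertion is then \cite[Proposition 2.1, Corollary 2.4]{Li}.

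On the Grothendieck groups of projective modules, the two composites of induction and restriction are $1+V\otimes_A-$ and $1+Q\otimes_C-$. They have the same trace. For $V=Ae\otimes fA$ with primitive idempotents $e,f$, the trace of $V\otimes_A-$ is $\dim fAe=\dim\HH_0(A,V)$, and likewise for $Q$. This proves the first equality in \eqref{defect}. The second follows from $\HH_0(A,C)\cong\HH_0(C,C\otimes_AC)$.
\end{proof}

\section{Socle deformations}

In this section we prove Theorem \ref{socle}(1). The point is that the members of a simple-minded system are rigid enough for their syzygies to be independent of the deformation.

Let $A$ be basic and self-injective. Let $N$ and $Y$ be $\Ab$-modules, and let $P\to Y$ be a projective cover over $A$. The exact sequence
\[
0\to\Hom(N,\Omega Y)\to\Hom(N,P)\to\Hom(N,Y)\to\sHom_A(N,Y)\to0
\]
gives
\begin{equation}\label{count}
\dim\sHom_A(N,Y)=\dim\Hom(N,Y)+\dim\Hom(N,\Omega Y)-\dim\Hom(N,P).
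\end{equation}
As $P$ is injective, the last term depends only on $\soc P$ and on the dimension vector of $N$.

\begin{Lem}\label{open}
Each member of a simple-minded system over $A$ has an open orbit in the variety of $\Ab$-modules of its dimension vector. If $A$ is $\mathbb Z$-graded, each member is gradable.
\end{Lem}

\begin{proof}
Let $\{X_1,\dots,X_r\}$ be the system. By semicontinuity, $X_i$ has a neighbourhood on which no $\dim\Hom(N,X_j)$ or $\dim\Hom(N,\Omega X_j)$ exceeds its value at $N=X_i$. By \eqref{count}, we have $\dim\sHom_A(N,X_j)\le\delta_{ij}$ there. These dimensions cannot all vanish, by Proposition \ref{criterion}. So equality holds, and \eqref{count} forces $\dim\Hom(N,X_i)$ to be constant on the neighbourhood. The spaces $\Hom(N,X_i)$ therefore form a vector bundle. A local section through the identity of $X_i$ is invertible near $X_i$. Hence the orbit is open.

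A grading makes $\mathbb G_m$ act on the variety, permuting the finitely many open orbits. Being connected, it fixes each of them. So the stabiliser of $X_i$ in $\mathrm{GL}(X_i)\times\mathbb G_m$ maps onto $\mathbb G_m$. A one-parameter subgroup with non-trivial image grades $X_i$ by $\frac1m\mathbb Z$ for some $m$. Since $X_i$ is indecomposable, its degrees lie in one coset of $\mathbb Z$.
\end{proof}

Fix a cocycle $\rho$. After subtracting a coboundary, we may assume that it vanishes whenever one argument lies in a fixed maximal semisimple subalgebra $S$. Let $A_t$ be the algebra defined by $t\rho$, and let $U$ be the set of $t\in k$ for which $A_t$ is self-injective. For basic algebras this means that some linear form is non-degenerate. So $U$ is open in the affine line, and in particular connected. For $t\in U$ we have $\soc A_t=\soc A$, since the first contains the second and both have length $\ell(A)$. Denote the syzygy over $A_t$ by $\Omega_t$.

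\begin{Lem}\label{syzygy}
If the $\Ab$-module $Y$ has an open orbit, then the isomorphism class of the $\Ab$-module $\Omega_tY$ does not depend on $t\in U$.
\end{Lem}

\begin{proof}
Choose an $S$-complement $Y^0$ of $\rad Y$ in $Y$. The space $P_t=A_t\otimes_SY^0$ and the projective cover $P_t\to Y$, viewed as a linear map, do not depend on $t$. Its kernel $N_t=\Omega_tY$ is thus a fixed subspace, on which $\Ab$ acts by matrices depending polynomially on $t$. Its socle is $\soc P_t=\soc A\otimes_SY^0$ for all $t\in U$.

Fix $s\in U$. Since $P_s$ is injective over $A_s$, the dimension of $\Hom_{A_s}(N_t,P_s)$ is constant. So the inclusion $N_s\subset P_s$ extends to a regular family of monomorphisms $j_t:N_t\to P_s$, for $t$ near $s$. The socles of $N_t$ and $P_s$ have the same dimension. Hence the image of $j_t$ contains $\soc P_s$, and its cokernel is an $\Ab$-module. These cokernels form a regular family which equals $Y$ at $t=s$. The orbit of $Y$ is open, so they are isomorphic to $Y$ for $t$ near $s$. For such $t$, the module $N_t$ is the kernel of an epimorphism $P_s\to Y$, which is necessarily a projective cover. Therefore $N_t\cong\Omega_sY$. The isomorphism class is locally constant on the connected set $U$, and hence constant.
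\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}(1)]
The two algebras are $A_0$ and $A_1$ in a family as above. Let $\{X_1,\dots,X_r\}$ be a simple-minded system over $A_s$, where $s\in U$. By Lemmas \ref{open} and \ref{syzygy}, $\Omega_tX_j$ is independent of $t\in U$. By \eqref{count}, so is $\dim\sHom_{A_t}(N,X_j)$, for every $\Ab$-module $N$. Orthogonality and condition (2) of Proposition \ref{criterion} only involve these dimensions. They therefore hold over every $A_t$ with $t\in U$.
\end{proof}

\section{Centers of separable extensions}

In this section we show that the right hand side of \eqref{defect} vanishes for graded symmetric algebras in characteristic zero. The sums which occur are state sums for ribbon graphs, as in \cite{FHK,Ko}. We compare the two graphs with one face on the torus, whose symmetry groups have orders $4$ and $6$. The computation is self-contained.

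\begin{Prop}\label{center}
Let $K$ be a field of characteristic zero, and let $A\subset C$ be finite dimensional $\mathbb Z$-graded $K$-algebras. Assume the following.
\begin{enumerate}
\item $C$ has a symmetrising form $\tau$ supported in one degree $a\ne0$, and $\lambda=\tau|_A$ is non-degenerate.
\item $C/A$ is a projective $A$-bimodule.
\item The multiplication $C\otimes_AC\to C$ splits as a map of $C$-bimodules.
\end{enumerate}
Then $\dim Z(C)=\dim Z(A)$.
\end{Prop}

\begin{proof}
Let $V$ be the orthogonal complement of $A$ in $C$, and let $E:C\to A$ be the projection along $V$. The letters $b,c,d,b_i,c_i$ run independently through a basis of $A$, and $b^\vee$ denotes the dual basis for $\lambda$. We sum over all of them. The tensor $\sum b\otimes b^\vee$ is symmetric. Put $\Tr(x)=\sum bxb^\vee$.

The bimodule $V$ is projective. By Higman's criterion for the symmetric algebra $A^e=A\otimes A^{\rm op}$, there is a tensor $\omega=\sum u\otimes u'\in V\otimes_KV$ with
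\begin{equation}\label{higman}
v=\sum buc\;\tau(c^\vee u'b^\vee v)\qquad(v\in V).
\end{equation}
This says that $\sum buc\otimes c^\vee u'b^\vee$ is the dual basis tensor of $V$, which is symmetric. So the flip of $\omega$ also satisfies \eqref{higman}, and by averaging we take $\omega$ symmetric. We write further copies of $\omega$ as $\sum w\otimes w'$ and $\sum t\otimes t'$.

\medskip\noindent
\emph{Step 1. The dimension of $Z(C)$ as a trace.}
Under the isomorphism $C\otimes_AC\cong\End(C_A)$ given by $x\otimes y\mapsto xE(y\,\cdot)$, the identity corresponds to $1\otimes1+\sum bu\otimes u'b^\vee$, by \eqref{higman}. This element is therefore central. On the centraliser $C^A=Z(A)\oplus V^A$ define
\[
\pi(x)=x+\sum buxu'b^\vee .
\]
Then $\pi$ has image in $Z(C)$. On $Z(C)$ it is multiplication by $1+z$, where $z=\sum\Tr(uu')\in Z(C)$.

We claim that $z$ is nilpotent. The map $C\otimes_AC\to C$, $x\otimes y\mapsto xzy$, factors through $C\otimes_KC$. By (3), multiplication by $z$ on $C$ factors through a projective bimodule. So $z=\sum_j f_jyf_j^\vee$ for some $y\in C$ and dual bases $f_j,f_j^\vee$ of $C$. For $x\in\rad C$, the scalar $\tau(zx)$ is the trace of the nilpotent map $f\mapsto xfy$. Hence $z\rad C=0$. If $z$ were not nilpotent, $C$ would have a semisimple block. A block is a graded ideal, homogeneous elements of degree $a$ are nilpotent, and a trace on a semisimple $K$-algebra kills nilpotent elements. So $\tau$ would vanish on this block, a contradiction. It follows that
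\[
\dim Z(C)=\tr\pi .
\]

\medskip\noindent
\emph{Step 2. The diagonal blocks of $\pi$.}
For $v\in V^A$, formula \eqref{higman} becomes $v=\sum\Tr(wc)\,\tau(c^\vee w'v)$. So any endomorphism $\Theta$ of $V^A$ has trace $\sum\tau\bigl(c^\vee w'\,\Theta(\Tr(wc))\bigr)$. In particular
\begin{equation}\label{n}
n:=\dim V^A=\sum\tau\bigl(u'bu\Tr(b^\vee)\bigr).
\end{equation}
The block of $\pi-1$ on $Z(A)$ is $x\mapsto\sum\Tr(c)\,\tau(c^\vee uxu')$. Its trace is $\sum\tau(c^\vee u\Tr(c)u')=n$. The block of $\pi-1$ on $V^A$ has trace
\begin{equation}\label{VV}
\sum\tau\bigl(w'\cdot b\cdot u\cdot d\cdot w\cdot cd^\vee\cdot u'\cdot b^\vee c^\vee\bigr).
\end{equation}
For a $4$-linear form $f$ on $A$, put
\[
I_4(f)=\sum\tau(ub_1wb_2u'b_3w'b_4)\,f(b_1^\vee,b_2^\vee,b_3^\vee,b_4^\vee),
\]
and let $\lambda_m(x_1,\dots,x_m)=\lambda(x_1\cdots x_m)$. Pairing $\sum b\otimes d\otimes cd^\vee\otimes b^\vee c^\vee$ with $x_1\otimes\dots\otimes x_4$ gives $\lambda(x_1x_2x_3x_4)$. So \eqref{VV} equals $I_4(\lambda_4)$. Altogether
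\begin{equation}\label{difference}
\dim Z(C)-\dim Z(A)=2n+I_4(\lambda_4).
\end{equation}

\medskip\noindent
\emph{Step 3. Splitting the vertex.}
For a $6$-linear form $g$ on $A$, put
\[
I_6(g)=\sum\tau(uc_1wc_3tc_5)\,\tau(u'c_4w'c_6t'c_2)\,g(c_1^\vee,\dots,c_6^\vee).
\]
Both $I_4$ and $I_6$ are invariant under cyclic rotation of the arguments of the form. For $I_4$ this follows at once from the symmetry of $\tau$ and $\omega$. For $I_6$, raising all indices by one turns the product of the two traces into
\[
\tau(w'c_1t'c_3u'c_5)\,\tau(wc_4tc_6uc_2),
\]
which is the original expression with the copies of $\omega$ renamed and flipped.

In $I_4(f)$, decompose $p=ub_1w$ as $E(p)+\sum dt'c\;\tau(pc^\vee td^\vee)$, using \eqref{higman}. The second part contributes
\[
\sum\tau(ub_1wc^\vee td^\vee)\,\tau(u'b_3w'\cdot b_4d\cdot t'\cdot cb_2)\,f(b_1^\vee,\dots,b_4^\vee).
\]
This is $I_6(f^\sharp)$, where $f^\sharp(y_1,\dots,y_6)=f(y_1,y_2y_3,y_4,y_5y_6)$. Therefore
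\begin{equation}\label{split}
I_4(f)=I_6(f^\sharp)+I_0(f),
\end{equation}
with
\[
I_0(f)=\sum\lambda\bigl(E(ub_1w)\,b_2\,E(u'b_3w')\,b_4\bigr)f(b_1^\vee,\dots,b_4^\vee).
\]

\medskip\noindent
\emph{Step 4. The term $I_0$.}
For a linear map $\varphi:A\to A$, put $f_\varphi(x_1,\dots,x_4)=\lambda(\varphi(x_1)x_2x_3x_4)$. Summing over $b_4$ and $b_2$ shows that $I_0(f_\varphi)$ is the trace on $A$ of the operator
\begin{equation}\label{operator}
x\longmapsto\sum b_3^\vee\,E(ub_1w)\;x\;E(u'b_3w')\,\varphi(b_1^\vee).
\end{equation}
Left and right multiplications commute, so the two factors to the right of $x$ may be interchanged without changing the trace.

For $v,v'\in V$ put $\langle v,v'\rangle=\sum E(vbv')\otimes b^\vee\in A^e$. Its pairing with $x\otimes y$ is $\tau(xvyv')$. Hence the flip of $\langle v,v'\rangle$ is $\langle v',v\rangle$. Substituting \eqref{higman} for $v'$ gives $\langle v,v'\rangle=\sum\langle v,u\rangle\langle u',v'\rangle$ in $A^e$. So if $\omega=\sum_\alpha u_\alpha\otimes u'_\alpha$, the matrix $H=(\langle u'_\alpha,u_\beta\rangle)_{\alpha,\beta}$ over $A^e$ is idempotent.

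Let $\chi$ be the character of the $A^e$-module $A$, extended to matrices by summing over the diagonal. By \eqref{operator} and the symmetry of $\omega$,
\[
I_0(f_\varphi)=\sum\chi\bigl(\langle w',u'\rangle\cdot(1\otimes\varphi)\langle u,w\rangle\bigr)=\chi\bigl(H\cdot(1\otimes\varphi)H\bigr).
\]
For $\varphi=\mathrm{id}$ this gives
\[
I_0(\lambda_4)=\chi(H)=\sum\lambda\bigl(d^\vee E(u'bu)\,d\,b^\vee\bigr)=n,
\]
by \eqref{n}. Now let $\partial$ be the derivation of $A$ which multiplies a homogeneous element by its degree, and put $H'=(1\otimes\partial)H$. From $H^2=H$ we get $HH'H=0$. So $I_0(f_\partial)=\chi(HH')=\chi(HH'H)=0$.

\medskip\noindent
\emph{Step 5. Conclusion.}
Since $\lambda\circ\partial=a\lambda$, the four rotations of $f_\partial$ add up to $a\lambda_4$, and the six rotations of $f_\partial^\sharp$ add up to $a\lambda_6$. Applying \eqref{split} to $f_\partial$ and to $\lambda_4$ yields
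\[
\frac a4\,I_4(\lambda_4)=\frac a6\,I_6(\lambda_6),\qquad I_4(\lambda_4)=I_6(\lambda_6)+n.
\]
As $a\neq0$, we obtain $I_4(\lambda_4)=-2n$. The proposition follows from \eqref{difference}.
\end{proof}

\section{Trivial extensions}

In this section we complete the proofs of Theorems \ref{socle} and \ref{main}. We pass to a trivial extension $T(\Lambda)=\Lambda\ltimes D\Lambda$, which is symmetric, and lift it to characteristic zero. It is graded with $\Lambda$ in degree $0$ and $D\Lambda$ in degree $1$. Its canonical symmetrising form $\lambda$ is supported in degree $1$.

\begin{Prop}\label{trivial}
Let $\Lambda$ be a liftable basic algebra whose quiver has no oriented cycles. Then each simple-minded system over $A=T(\Lambda)$ has $\ell(A)$ elements.
\end{Prop}

\begin{proof}
The blocks of a liftable algebra are liftable, so we may assume that $\Lambda$ is connected. Then $Z(A)$ is local with degree zero part $k$. By Lemma \ref{open} and Remark \ref{graded}, the extension $A\subset C$ of Proposition \ref{extension} is graded, and $C$ is connected and symmetric.

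The traces on $C$ form a graded module which is free of rank one over the local ring $Z(C)$. So $C$ has a homogeneous symmetrising form $\tau$. The inclusion $A\to C$ is a stable isomorphism of $A$-bimodules, and hence so is its dual $DC\to DA$. Their composite through $\tau:C\cong DC$ is a stable isomorphism between the indecomposable non-projective bimodules $A$ and $DA$. It is therefore an isomorphism. Thus $\tau|_A=\lambda(\zeta\,\cdot)$ for a homogeneous central unit $\zeta$, which must be a scalar. We scale $\tau$ so that $\tau|_A=\lambda$, and take $V=A^\perp$. In characteristic zero, \eqref{defect} and Proposition \ref{center} finish the proof, since $\dim\HH_0=\dim Z$ for symmetric algebras.

Let $k$ have characteristic $p>0$. Choose a lift $\wt\Lambda$, and put $\wt A=\wt\Lambda\ltimes\Hom_\cO(\wt\Lambda,\cO)$, with canonical form $\wt\lambda$. Lift $V$ to a graded projective $\wt A$-bimodule $\wt V$, and put $\wt C=\wt A\oplus\wt V$. The bimodule $\wt V\otimes_{\wt A}\wt V$ is projective, so the multiplication of $C$ lifts to a homogeneous product on $\wt C$ extending the bimodule structure.

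Suppose that this product is associative modulo $p^m$. Its associator, divided by $p^m$ and reduced modulo $p$, is a normalised Hochschild $3$-cocycle of $C$ relative to $A$. Since $C\otimes_AC\to C$ splits, this cocycle is the coboundary of a homogeneous bimodule map $V\otimes_AV\to C$. Lifting that map and correcting the product, we make the product associative modulo $p^{m+1}$. In the limit, $\wt C$ is a graded $\cO$-algebra which contains $\wt A$ and lifts $C$.

The kernel $\wt Q$ of $\wt C\otimes_{\wt A}\wt C\to\wt C$ is $\cO$-free with reduction $Q$. So it is a projective $\wt C$-bimodule. The reduction modulo $p$ of $\Ext^1_{\wt C^e}(\wt C,\wt Q)$ embeds in $\Ext^1_{C^e}(C,Q)=0$. By Nakayama's lemma the multiplication splits, and there is a central element $\sum x_i\otimes y_i\in\wt C\otimes_{\wt A}\wt C$ of degree zero with $\sum x_iy_i=1$. Extend $\wt\lambda$ by zero on $\wt V$, and define
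\[
\wt\tau(x)=\sum\wt\lambda(y_ixx_i).
\]
This is a trace on $\wt C$, supported in degree $1$, which reduces to $\tau$. Hence it is non-degenerate on $\wt C$ and on $\wt A$.

Let $K$ be the field of fractions of $\cO$. Proposition \ref{center} applies to $K\otimes\wt A\subset K\otimes\wt C$, so these two algebras have $\HH_0$ of the same dimension. As in \eqref{defect}, the free $\cO$-modules $\HH_0(\wt A,\wt V)$ and $\HH_0(\wt C,\wt Q)$ then have the same rank. Reducing modulo $p$ and using \eqref{defect} over $k$, we get $r=\ell(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{socle}(2)]
By part (1) it suffices to consider a simple-minded system $\{X_1,\dots,X_r\}$ over $G$. Grade its members, using Lemma \ref{open}, and let $\wt\cS$ be the set of all their degree shifts. By Remark \ref{graded}, $\wt\cS$ is the image of the graded simple $B$-modules under a triangle equivalence of graded stable categories. So $\wt\cS$ is orthogonal and generates under extensions. It is also stable under the Nakayama functor $\nu$, because a triangle equivalence commutes with $\Omega$ and with the Serre functor $\nu\Omega$.

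On graded $G$-modules, $\nu$ is a twist by a degree preserving automorphism followed by a shift by $a$. It changes the lowest degree of a module by exactly $a$. Hence $\wt\cS$ consists of $ar$ orbits under $\nu$.

By a theorem of Chen \cite{Ch}, the category of graded $G$-modules is equivalent to that of graded $T(b(G))$-modules. The Nakayama functors correspond, and on the second category this functor is a shift by one. Take one module from each orbit in the image of $\wt\cS$, and forget the grading. Ungraded stable morphisms are sums of graded ones, so this gives an orthogonal set of $ar$ modules over $T(b(G))$. Its extension closure contains all gradable modules, in particular the simple ones. It is therefore a simple-minded system. The quiver of $b(G)$ has no oriented cycles, so Proposition \ref{trivial} gives $ar=\ell(b(G))=a\,\ell(G)$.
\end{proof}

\begin{Prop}\label{four}
Let $A$ be basic and self-injective, with radical $J$ satisfying $J^4=0$. Then $A$ is a socle deformation of a positively graded Frobenius algebra $G$ such that $b(G)$ is liftable.
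\end{Prop}

\begin{proof}
In a self-injective algebra the left and right annihilators of $J^m$ coincide. Let $J'$ be the annihilator of $J^2$ in $J$, and consider the ideals
\[
F_0=A,\quad F_1=F_2=J,\quad F_3=J',\quad F_4=J^2+\soc A,\quad F_5=F_6=\soc A,
\]
with $F_i=0$ for $i\ge7$. They decrease because $J^4=0$. We have $F_iF_j\subset F_{i+j}$, since $J^3$, $JJ'$ and $J'J$ lie in $\soc A$. For a Frobenius form on $A$, the orthogonal complement of $F_i$ is its annihilator $F_{7-i}$. So the associated graded algebra
\[
G=G_0\oplus G_2\oplus G_3\oplus G_4\oplus G_6
\]
is a positively graded Frobenius algebra with $a=6$.

Identify $A$ with $G$ by splitting the filtration over a maximal semisimple subalgebra. The two products can differ only on $G_2\otimes G_2$, $G_2\otimes G_3$ and $G_3\otimes G_2$, and there the difference lies in $G_6=\soc G$. Thus $A$ is a socle deformation of $G$.

The algebra $b(G)$ only involves the components of degree at most $5$. The only non-zero products of its radical entries therefore come from $G_2\otimes_{G_0}G_2\to G_4$. Lift the structure constants of this map to $\cO$ in any way. All products of three radical entries vanish, so the lifted multiplication is associative.
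\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $A_\Lambda$ of Theorem \ref{MV} has radical fourth power zero, and we may take it basic. By Proposition \ref{four} and Theorem \ref{socle}(2), each simple-minded system over it has $\ell(A_\Lambda)$ elements. The images of the simple $A_\Gamma$-modules form such a system. Hence $\ell(A_\Gamma)=\ell(A_\Lambda)$, and Theorem \ref{MV} applies.
\end{proof}

\begin{Rem}\label{example}
The passage from $A$ to $G$ cannot be avoided by choosing a grading on $A$. For $m\ge3$, let $A$ be generated by $x_1,\dots,x_m$ with relations
\[
x_1x_2=x_1^3=\dots=x_m^3,\qquad x_ix_j=0\quad\text{for } i\ne j,\ (i,j)\ne(1,2).
\]
This is a wild local self-injective algebra of dimension $2m+2$ with $J^4=0$. Suppose that it is $\mathbb Z$-graded, with $J^3$ in degree $e$. The lines spanned by the $x_i$ in $J/J^2$ are the only ones on which multiplication $J/J^2\to J^2/J^3$ has rank one. So they are homogeneous, each of degree $e/3$. The commutator induces a non-zero homogeneous map $\bigwedge^2(J/J^2)\to J^3$, whence $2e/3=e$. Thus $e=0$, and the grading is trivial.
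\end{Rem}

\begin{Rem}
The same deduction proves Conjecture \ref{conj} for every algebra $\Lambda$ such that $A_\Lambda$ has radical fourth power zero. In characteristic zero it proves the conjecture whenever $A_\Lambda$ is a socle deformation of a positively graded Frobenius algebra, of any Loewy length.
\end{Rem}

\end{document}
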